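\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\SET}{\mathbf{SET}}

\begin{document}

\title{A short proof of the non-symmetric\\ Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
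Cigoli, Mantovani, Metere and Vitale extended Yoneda's Classification Theorem by showing that the connected components of the fibers of a fiberwise opfibration in $\Fib(\cA)$ form a discrete opfibration. We give a short and elementary proof. The category of components is defined by a single equation in the profunctor generated by a span, so that its composition is inherited, and the theorem reduces to two adjunctions. No splitting of the codomain is needed. We also recover the fact that the resulting factorization is the comprehensive one.

\textbf{Keywords}: comprehensive factorization, fibration, profunctor, regular span.

\textbf{MSC}: 18A32; 18D30; 18D60.
\end{abstract}

\section*{Introduction}

Yoneda \cite{Y60} described $\mathrm{Ext}^n(a,b)$ as the set of connected components of the category of $n$-fold extensions of $a$ by $b$. To account for its functoriality he introduced \emph{regular spans} $S\colon\cX\to\cA\times\cB$. His Classification Theorem says that the components of the fibers of any such span form a functor $\cA^{op}\times\cB\to\SET$.

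The two ends of a crossed extension of groups or algebras form a module rather than a pair of objects. To cover this case, Cigoli, Mantovani, Metere and Vitale \cite{CMMV} replaced the projection $\cA\times\cB\to\cA$ by a split fibration $G\colon\cM\to\cA$, and $S$ by a \emph{fiberwise opfibration} $P\colon\cX\to\cM$. Their non-symmetric Classification Theorem \cite[Theorem 3.2]{CMMV} provides a factorization of $P$ in $\Fib(\cA)$
\begin{equation}\label{diag:factorization}
\begin{aligned}
\xymatrix@C=8ex{
\cX\ar[r]^Q\ar[dr]_{F}&\bar\cX\ar[d]^(.4){\bar F}\ar[r]^{\bar P}&\cM\ar[dl]^{G}\\
&\cA}
\end{aligned}
\end{equation}
in which $\bar P$ is a discrete opfibration whose fibers are the sets of components of the fibers of $P$. They also show that $Q$ is initial \cite[Theorem 3.10]{CMMV}.

We know of two earlier proofs. In \cite{CMMV}, an arrow of $\bar\cX$ is defined by comparing a translation $\beta_*x$ with a cotranslation $\alpha^*y$. One has to adapt the cartesian liftings of $F$ to the splitting of $G$, and then transport zig-zags along liftings, first to see that arrows are well defined and again to see that they compose. Later, Cigoli, Mantovani and Metere \cite{CMM} obtained the factorization without a splitting, starting from a coidentifier of categories. They use the exponentiability of opfibrations to show that the 2-monad for fibrations preserves this colimit, and then work fiber by fiber, by means of pseudo-functors and of the comprehensive factorization of ordinary opfibrations.

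The statements below are therefore known, and our contribution is the proof. We do not begin by making arrows act on the components of the fibers. Instead, we use the profunctor $E$ generated by the span $\cA\leftarrow\cX\to\cM$, on which the arrows of $\cA$ and $\cM$ already act by composition. Each object $x$ gives an element $e_x$ of $E$, and we declare $\mu\colon Px\to Py$ to be an arrow of $\bar\cX$ when
\[
\mu\cdot e_x=e_y\cdot G\mu\,.
\]
This equation is stable under composition for formal reasons. What remains is to compute $E$, which takes two adjunctions: one expresses that $F$ is a fibration, the other that $P$ is a fiberwise opfibration.

The ingredients are classical. Profunctors are due to B\'enabou \cite{Ben}. Taking components of comma categories is the method of Street and Walters \cite{SW} for the comprehensive factorization; for groupoids, Metere \cite{Met} relates that factorization to the reflection of spans into profunctors. The comparison of a fiber with a comma category by an adjunction is used by Quillen \cite[\S1]{Qui}. The equation above is the one defining the category of diagonal elements of an endoprofunctor, familiar from strong dinaturality (see Pisani \cite{Pis}). No result of these papers is assumed.

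Section \ref{sec:prelim} fixes the terminology. The computation of $E$ is Lemma \ref{lm:key}, and the Classification Theorem follows from it in Sections \ref{sec:barX} and \ref{sec:functors}. The rest of the paper is not needed for that proof: Section \ref{sec:universal} establishes the universal property of $Q$, and Section \ref{sec:spans} returns to Yoneda's theorem.

\tableofcontents

\section{Fiberwise and discrete opfibrations}\label{sec:prelim}

All categories are small with respect to a fixed universe, whose sets and categories form $\SET$ and $\CAT$. The 2-category $\Fib(\cA)$ consists of the fibrations over $\cA$, the functors over $\cA$ that preserve cartesian arrows (\emph{cartesian functors}), and the natural transformations with vertical components. Here \emph{vertical} means lying over an identity of $\cA$. An arrow is \emph{$P$-vertical} if the functor $P$ sends it to an identity.

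\begin{Definition}[\cite{CMMV}]
A morphism $P\colon(\cX,F)\to(\cM,G)$ of $\Fib(\cA)$ is a \emph{fiberwise opfibration} if its restriction $P_a\colon\cX_a\to\cM_a$ is an opfibration for each object $a$ of $\cA$.
\end{Definition}

For an object $m$ of $\cM$, we write $\cX_m$ for the fiber of $P$ over $m$, and $\pi_0\cX_m$ for its set of connected components.

Let $D\colon\cY\to\cN$ be a morphism of $\Fib(\cA)$. The comma object $\cY\downarrow\cY$ is the category of vertical arrows of $\cY$ and commutative squares. The comma object $D\downarrow\cN$ has as objects the pairs $(y,\beta)$ with $\beta\colon Dy\to n$ vertical, and as arrows $(y,\beta)\to(y',\beta')$ the pairs $(\zeta,\mu)$ with $\mu\beta=\beta'\,D\zeta$. We use the same internal notion of discreteness as \cite[Proposition 2.3]{CMMV}.

\begin{Definition}
The morphism $D$ is a \emph{discrete opfibration in $\Fib(\cA)$} if the functor $R\colon\cY\downarrow\cY\to D\downarrow\cN$ sending $\nu\colon y\to y'$ to $(y,D\nu)$ is an isomorphism.
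\end{Definition}

Bijectivity of $R$ on objects means:
\begin{itemize}
\item[(D1)] each vertical $\beta\colon Dy\to n$ has exactly one lifting $y\to\beta_*y$.
\end{itemize}
If (D1) holds and $D$ is faithful, then $R$ is faithful, and its fullness means:
\begin{itemize}
\item[(D2)] for each $(\zeta,\mu)\colon(y,\beta)\to(y',\beta')$, the arrow $\mu$ lifts to $\beta_*y\to\beta'_*y'$.
\end{itemize}
Indeed, commutativity of the resulting square can be tested after applying $D$.

We shall use two elementary facts.
\begin{itemize}
\item A functor over $\cA$ between fibrations is cartesian as soon as it preserves one cartesian lifting of each arrow at each object, because any two such liftings are isomorphic.
\item A functor with a left or a right adjoint induces a bijection on $\pi_0$. The adjoint induces the inverse, as the unit and the counit show.
\end{itemize}

\section{The profunctor generated by a span}\label{sec:profunctor}

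From here on, $P\colon(\cX,F)\to(\cM,G)$ is a fiberwise opfibration in $\Fib(\cA)$.

For $a$ in $\cA$ and $m$ in $\cM$, let $\cT(a,m)$ be the category of triples
\[
(\mu,x,\alpha)\,,\qquad x\in\cX\,,\quad \alpha\colon a\to Fx\,,\quad \mu\colon Px\to m\,.
\]
An arrow $(\mu,x,\alpha)\to(\mu',x',\alpha')$ is an arrow $\xi\colon x\to x'$ with $F\xi\cdot\alpha=\alpha'$ and $\mu'\cdot P\xi=\mu$. Put $E(a,m)=\pi_0\cT(a,m)$, and denote components by square brackets. Composition gives two commuting actions
\[
\nu\cdot[\mu,x,\alpha]\cdot\gamma=[\nu\mu,x,\alpha\gamma]\qquad(\nu\colon m\to m',\ \gamma\colon a'\to a)\,,
\]
which make $E$ a functor $\cA^{op}\times\cM\to\SET$. For $x$ in $\cX$, put $e_x=[1,x,1]\in E(Fx,Px)$. Every $\xi\colon x\to y$ is an arrow $(P\xi,x,1)\to(1,y,F\xi)$, so
\begin{equation}\label{eq:e}
P\xi\cdot e_x=e_y\cdot F\xi\,.
\end{equation}

Call $G\mu\cdot\alpha\colon a\to Gm$ the \emph{degree} of $(\mu,x,\alpha)$. Since $GP=F$, the degree is constant on components. If $h$ has degree $\delta$, then $\nu\cdot h\cdot\gamma$ has degree $G\nu\cdot\delta\cdot\gamma$. We write $\cT_\delta(m)$ for the full subcategory of triples of degree $\delta\colon a\to Gm$, and $E_\delta(m)=\pi_0\cT_\delta(m)\subseteq E(a,m)$.

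\begin{Lemma}\label{lm:key}
\leavevmode
\begin{itemize}
\item[(i)] For every cartesian $\kappa\colon k\to m$ in $\cM$ and every $\delta\colon a\to Gk$, the map $h\mapsto\kappa\cdot h$ is a bijection $E_\delta(k)\to E_{G\kappa\cdot\delta}(m)$.
\item[(ii)] For every $m$ in $\cM$, the map $x\mapsto e_x$ induces a bijection $\pi_0\cX_m\to E_1(m)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\cU_\delta(m)\subseteq\cT_\delta(m)$ be the full subcategory of the triples $(\mu,x,1)$. This inclusion has a right adjoint. Indeed, given $(\mu,x,\alpha)$, a cartesian lifting $\hat\alpha\colon x'\to x$ of $\alpha$ is an arrow
\[
\hat\alpha\colon(\mu\cdot P\hat\alpha,x',1)\to(\mu,x,\alpha)\,.
\]
Any arrow from an object of $\cU_\delta(m)$ to $(\mu,x,\alpha)$ lies over $\alpha$, so it factors uniquely through $\hat\alpha$ by an arrow of $\cU_\delta(m)$. Hence $\pi_0\,\cU_\delta(m)\cong E_\delta(m)$.

(i) As $\kappa$ is cartesian, composition with $\kappa$ is a bijection from the arrows $Px\to k$ over $\delta$ to the arrows $Px\to m$ over $G\kappa\cdot\delta$, naturally in $x\in\cX_a$. It is therefore an isomorphism of categories $\cU_\delta(k)\to\cU_{G\kappa\cdot\delta}(m)$. Now take components.

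(ii) Let $a=Gm$. The objects of $\cU_1(m)$ are the triples $(\beta,x,1)$ with $\beta\colon Px\to m$ in $\cM_a$, and $\cX_m$ is the full subcategory of those with $\beta=1$. This inclusion has a left adjoint. Indeed, the arrows $(\beta,x,1)\to(1,z,1)$ are the liftings of $\beta$ with domain $x$, and each factors uniquely through a $P_a$-opcartesian one by an arrow of $\cX_m$. Hence $\pi_0\cX_m\cong\pi_0\,\cU_1(m)\cong E_1(m)$.
\end{proof}

\section{The Classification Theorem}\label{sec:main}

We can now prove \cite[Theorem 3.2]{CMMV}, for an arbitrary fibration $G$.

\begin{Theorem}\label{thm:main}
Every fiberwise opfibration $P$ in $\Fib(\cA)$ has a factorization $P=\bar PQ$ in $\Fib(\cA)$, as in \eqref{diag:factorization}, such that $\bar P$ is a discrete opfibration in $\Fib(\cA)$ and $Q$ identifies each fiber $\bar\cX_m$ with the set $\pi_0\cX_m$.
\end{Theorem}

The proof consists of the construction below and of Propositions \ref{prop:fib} and \ref{prop:opfib}.

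\subsection{The category of components}\label{sec:barX}

An object of $\bar\cX$ is a pair $(m,h)$ with $h\in E_1(m)$. An arrow $(m,h)\to(m',h')$ is an arrow $\mu\colon m\to m'$ of $\cM$ such that
\begin{equation}\label{eq:arrow}
\mu\cdot h=h'\cdot G\mu\,.
\end{equation}
Identities satisfy \eqref{eq:arrow}, and so do composites, since
\[
\mu'\mu\cdot h=\mu'\cdot h'\cdot G\mu=h''\cdot G(\mu'\mu)\,.
\]
Thus $\bar\cX$ is a category, with a faithful forgetful functor $\bar P\colon\bar\cX\to\cM$. Put $\bar F=G\bar P$. By \eqref{eq:e}, the formulas $Qx=(Px,e_x)$ and $Q\xi=P\xi$ define a functor $Q\colon\cX\to\bar\cX$ with $\bar PQ=P$.

For $\mu=1$, equation \eqref{eq:arrow} reads $h=h'$. So the fiber $\bar\cX_m$ is the discrete category on $E_1(m)$, and $Q$ identifies it with $\pi_0\cX_m$ by Lemma \ref{lm:key}(ii).

\subsection{Cartesian and vertical liftings}\label{sec:functors}

\begin{Proposition}\label{prop:fib}
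The functor $\bar F$ is a fibration, and $\bar P$ and $Q$ are cartesian.
\end{Proposition}

\begin{proof}
Let $(m,h)$ be an object of $\bar\cX$ and let $\kappa\colon k\to m$ be cartesian in $\cM$. The element $h\cdot G\kappa$ has degree $G\kappa$. By Lemma \ref{lm:key}(i), there is a unique $g\in E_1(k)$ with $\kappa\cdot g=h\cdot G\kappa$. In other words, $\kappa$ has a unique lifting $(k,g)\to(m,h)$.

For any object $(n,f)$ and any $\nu\colon n\to k$ in $\cM$, both $\nu\cdot f$ and $g\cdot G\nu$ have degree $G\nu$. So Lemma \ref{lm:key}(i) gives
\[
\nu\cdot f=g\cdot G\nu\iff\kappa\nu\cdot f=\kappa\cdot g\cdot G\nu\iff\kappa\nu\cdot f=h\cdot G(\kappa\nu)\,.
\]
That is, $\nu$ is an arrow $(n,f)\to(k,g)$ exactly when $\kappa\nu$ is an arrow $(n,f)\to(m,h)$. The lifting therefore inherits the universal property of $\kappa$, and is $\bar F$-cartesian.

Since $G$ is a fibration, it follows that $\bar F$ is a fibration and that $\bar P$ is cartesian. If $\xi$ is cartesian in $\cX$, then $Q\xi$ is a lifting of the cartesian arrow $P\xi$, so it is cartesian too.
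\end{proof}

\begin{Proposition}\label{prop:opfib}
The morphism $\bar P$ is a discrete opfibration in $\Fib(\cA)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:arrow}, a vertical $\beta\colon m\to n$ has exactly one lifting with domain $(m,h)$, namely the one with codomain $(n,\beta\cdot h)$. This is (D1). For (D2), let $\zeta\colon(m,h)\to(m',h')$ be an arrow of $\bar\cX$, and let $\mu\beta=\beta'\zeta$ in $\cM$, with $\beta$ and $\beta'$ vertical. Then $G\zeta=G\mu$, and
\[
\mu\cdot(\beta\cdot h)=\beta'\zeta\cdot h=(\beta'\cdot h')\cdot G\mu\,,
\]
so $\mu$ lifts as required.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{Remark}
Our $\bar\cX$ is the category constructed in \cite[Section 3.1]{CMMV}. Given $\mu\colon Px\to Py$, take a cartesian lifting $\hat\alpha\colon\alpha^*y\to y$ of $\alpha=G\mu$. Write $\mu=P\hat\alpha\cdot\beta$ with $\beta$ vertical, and take an opcartesian lifting $x\to\beta_*x$. By \eqref{eq:e},
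\[
\mu\cdot e_x=P\hat\alpha\cdot e_{\beta_*x}\,,\qquad e_y\cdot G\mu=P\hat\alpha\cdot e_{\alpha^*y}\,.
\]
By Lemma \ref{lm:key}, these agree exactly when $\beta_*x$ and $\alpha^*y$ lie in the same component of their fiber, which is the condition used there.
\end{Remark}

\subsection{The universal property of the factorization}\label{sec:universal}

We now show that $Q$ is universal among the functors sending $P$-vertical arrows to identities. This is the coidentifier property of \cite[Lemmas 3.12--3.14]{CMMV}. By Theorem \ref{thm:main}, $Q$ is such a functor and is surjective on objects. Moreover, $Qx=Qy$ exactly when $x$ and $y$ are joined by a zig-zag of $P$-vertical arrows. We also note two consequences of the theorem for arrows.
\begin{itemize}
\item[(a)] A vertical arrow $\beta$ of $\bar\cX$ with domain $Qx$ equals $Q\nu$, where $\nu$ is any lifting of $\bar P\beta$ with domain $x$. Such a lifting exists by the hypothesis on $P$, and the equality follows from (D1).
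\item[(b)] An arrow $\mu$ of $\bar\cX$ with codomain $Qy$ can be written as $Q\zeta\cdot\beta$, where $\zeta$ has codomain $y$ and $\beta$ is vertical. It suffices to take for $\zeta$ a cartesian lifting of $\bar F\mu$.
\end{itemize}
In particular, the arrows $Q\xi$ generate $\bar\cX$, so $Q$ is an epimorphism.

\begin{Proposition}\label{prop:coid}
In each of $\CAT$, $\CAT/\cA$ and $\Fib(\cA)$, a morphism $L\colon\cX\to\cL$ sending $P$-vertical arrows to identities factors uniquely as $\bar LQ$. A 2-cell between two such morphisms also factors uniquely through $Q$.
\end{Proposition}

\begin{proof}
We first construct $\bar L$ in $\CAT$. On objects, put $\bar L(Qx)=Lx$.

For a vertical arrow $\beta$, put $\ell(\beta)=L\nu$, with $\nu$ as in (a). Every such $\nu$ is a fixed opcartesian lifting at $x$ followed by a $P$-vertical arrow, so the value depends only on $\beta$ and $x$. Precomposing $\nu$ with a $P$-vertical arrow does not change $L\nu$, so the value depends only on $\beta$. We have $\ell(Q\tau)=L\tau$ for vertical $\tau$, and choosing composable liftings shows that $\ell$ preserves composition.

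For any arrow $\mu=Q\zeta\cdot\beta$ as in (b), put $\bar L\mu=L\zeta\cdot\ell(\beta)$. If $\zeta=\zeta'\tau$ with $\tau$ vertical, the decomposition $Q\zeta'\cdot(Q\tau\cdot\beta)$ gives the same value. We may thus replace $\zeta$ by a fixed cartesian lifting of $\bar F\mu$ at its codomain $y$, and this determines $\beta$. So the value depends only on $\mu$ and $y$. Postcomposing $\zeta$ with a $P$-vertical arrow changes neither $\mu$ nor the value, so the value depends only on $\mu$.

Taking $\beta=1$ gives $\bar LQ=L$. For $\xi\colon y\to z$ and $\mu$ with codomain $Qy$, a decomposition of $\mu$ at $y$ gives
\[
\bar L(Q\xi\cdot\mu)=L(\xi\zeta)\cdot\ell(\beta)=\bar L(Q\xi)\cdot\bar L\mu\,.
\]
Since the arrows $Q\xi$ generate, $\bar L$ is a functor, and it is unique.

If $L$ lies over $\cA$, so does $\bar L$, because $Q$ is an epimorphism. If $L$ is cartesian, so is $\bar L$, because the arrows $Q\zeta$ with $\zeta$ cartesian provide a cartesian lifting of each arrow at each object. Finally, let $\theta\colon L\Rightarrow L'$ be a 2-cell. Naturality on $P$-vertical arrows shows that $\bar\theta_{Qx}=\theta_x$ is well defined. The family $\bar\theta$ is natural on the generators $Q\xi$, and it is vertical if $\theta$ is.
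\end{proof}

It follows that $\bar PQ$ is the comprehensive factorization of $P$ in $\Fib(\cA)$, as stated in \cite[Theorem 3.10]{CMMV}.

\begin{Corollary}
The morphism $Q$ is initial in $\Fib(\cA)$. That is, whenever $DU=VQ$ in $\Fib(\cA)$ with $D$ a discrete opfibration, there is a unique morphism $W$ with $WQ=U$ and $DW=V$.
\end{Corollary}

\begin{proof}
If $\omega$ is $P$-vertical, then $DU\omega=VQ\omega$ is an identity, so $U\omega$ is an identity by (D1). Proposition \ref{prop:coid} gives a unique $W$ with $WQ=U$. Then $DW=V$, because $Q$ is an epimorphism.
\end{proof}

\section{The case of regular spans}\label{sec:spans}

A span $S=(S_0,S_1)\colon\cX\to\cA\times\cB$ is \emph{regular} if there are enough $S_0$-cartesian liftings that are $S_1$-vertical, and enough $S_1$-opcartesian liftings that are $S_0$-vertical. The first condition makes $S$ a morphism of $\Fib(\cA)$ into the projection $\cA\times\cB\to\cA$. The second makes it a fiberwise opfibration, as observed in \cite{CMMV}.

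\begin{Corollary}[\cite{Y60}]
For a regular span, $(a,b)\mapsto\pi_0\cX_{(a,b)}$ extends to a functor $\cA^{op}\times\cB\to\SET$.
\end{Corollary}

\begin{proof}
Identify $\pi_0\cX_{(a,b)}$ with $E_1((a,b))$ by Lemma \ref{lm:key}(ii). Given $\alpha\colon a'\to a$ and $\beta\colon b\to b'$, send $h\in E_1((a,b))$ to the unique $h'\in E_1((a',b'))$ such that
\[
(\alpha,1)\cdot h'=(1,\beta)\cdot h\cdot\alpha\,,
\]
which is provided by Lemma \ref{lm:key}(i). Identities act trivially. If $(\alpha',\beta')$ sends $h'$ to $h''$, then
\[
(\alpha\alpha',1)\cdot h''=(\alpha,\beta')\cdot h'\cdot\alpha'=(1,\beta'\beta)\cdot h\cdot\alpha\alpha'\,,
\]
so composition is preserved.
\end{proof}

\end{document}
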